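# A short proof of the Lussardi–Peletier–Röger bounds for bilayer membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lussardi, Peletier and Röger proved a curvature lower bound, and constructed a matching recovery sequence, for a membrane energy in $\mathbb R^3$ that combines perimeter with a Monge–Kantorovich distance. We give short, self-contained proofs of both theorems. For the lower bound, we cut each segment of an arbitrary optimal plan where it first meets the interface, and apply the area inequality once. No transport map, injective parametrization or decomposition into one-dimensional transport problems is needed. The recovery sequence is given by an explicit formula.

## 1. Introduction

Fix $\varepsilon,M_T>0$. Let $\mathcal K_\varepsilon$ be the set of pairs $u\in BV(\mathbb R^3;\{0,1/\varepsilon\})$, $v\in L^1(\mathbb R^3;\{0,1/\varepsilon\})$ with $uv=0$ a.e. and $\int u=\int v=M_T$. Write $J_u$ for the jump set of $u$ and $\sigma$ for two-dimensional Hausdorff measure. The energy is
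$$
\mathcal G_\varepsilon(u,v)=\frac1{\varepsilon^2}\Big(\sigma(J_u)+\frac1\varepsilon d_1(u,v)-2M_T\Big),
\qquad d_1(u,v)=\inf_\gamma\int|x-y|\,d\gamma ,
$$
where $\gamma$ ranges over the *plans*, the measures on $\mathbb R^3\times\mathbb R^3$ with marginals $u\,dx$ and $v\,dy$.

A *Kantorovich potential* is a 1-Lipschitz function $\phi$ with $\int\phi\,(u-v)=d_1(u,v)<\infty$. The *ray direction* is $\theta=\nabla\phi$. At a point $p$ of a surface $S$ transversal to $\theta(p)$, the matrix $D\theta(p)$ is the approximate tangential differential of $\theta$ on $T_pS$, extended by zero in the direction $\theta(p)$. This is the convention of [LR]. It agrees with the approximate differential in $\mathbb R^3$ (Remark 2). For a $3\times3$ matrix $A$ put
$$
Q(A)=\tfrac14(\operatorname{tr}A)^2-\tfrac16\operatorname{tr}(\operatorname{cof}A).
$$

We prove the two main results of Lussardi, Peletier and Röger [LPR, Theorems 2.1 and 2.5].

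**Theorem 1 (lower bound).** *Let $(u,v)\in\mathcal K_\varepsilon$, and suppose that $S=J_u$ is a finite union of pairwise disjoint compact orientable $C^1$ surfaces. Let $\nu$ be the inner unit normal of $\operatorname{spt}u$, and let $\phi$ be any Kantorovich potential. There is a measurable $M:S\to[0,\infty)$ such that $\int_SM\,d\sigma=M_T$, such that $\theta\cdot\nu>0$ everywhere on $\{M>0\}$, and such that*
$$
\mathcal G_\varepsilon(u,v)\ge\int_S\bigg[\frac{(M-1)^2}{\varepsilon^2}+\frac{M^2}{\varepsilon^2}\Big(\frac1{\theta\cdot\nu}-1\Big)+\frac{M^4}{(\theta\cdot\nu)^3}\,Q(D\theta)\bigg]d\sigma. \tag{1}
$$
*The last two terms are read as $0$ where $M=0$.*

**Theorem 2 (recovery sequence).** *Let $\Sigma\subset\mathbb R^3$ be a smooth compact orientable surface without boundary, with $\sigma(\Sigma)=M_T/2$. Let $H$ and $K$ be the sum and the product of its principal curvatures. There are $(u_\varepsilon,v_\varepsilon)\in\mathcal K_\varepsilon$ such that, as $\varepsilon\to0$, we have $u_\varepsilon\,dx\overset{*}{\rightharpoonup}2\sigma|_\Sigma$ and*
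$$
\mathcal G_\varepsilon(u_\varepsilon,v_\varepsilon)=2\int_\Sigma\Big(\frac14H^2-\frac16K\Big)d\sigma+O(\varepsilon).
$$

### Previous work

Peletier and Röger [PR] introduced the model and proved its Gamma-convergence to the elastica functional in the plane. The paper [LPR] carried their method to $\mathbb R^3$. Lussardi and Röger [LR] then studied the limit of a surface energy modelled on the right side of (1), and Fuchs and Röger [FR] extended the model to two lipid phases. I know of no proof of Theorems 1 and 2 other than the one in [LPR].

That proof of Theorem 1 reduces the problem to a one-variable inequality by means of:

1. the existence of a monotone optimal map for Monge's problem [CFM, FM];
2. measurability of the ray lengths, negligibility of the ray ends, and an almost everywhere bijective parametrization of $\operatorname{spt}u$ by rays;
3. a decomposition of the optimal map into monotone one-dimensional transports, with mass balance on almost every ray;
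4. a displacement estimate valid on rays that cross $S$ several times.

For steps 2–4 it refers to, and adapts, [PR, Lemma 7.5, Propositions 7.9 and 7.15, Lemma 7.16].

### What is new

The contribution is the proofs. **The proof of Theorem 1 uses none of the four steps above.** We cut each transport segment where it first meets $S$. Its two pieces carry the same mass and are attached to the same point of $S$, so mass balance holds by construction. To bound the cost from below, we then need only an *upper* bound on the density of the endpoints. The area inequality gives this without injectivity. The argument is in Section 4, and Sections 2 and 3 prove the two elementary lemmas it uses.

For Theorem 2, [LPR] use layers of implicitly defined thickness, locate a surface at which the transport changes direction, and bound $d_1$ from above. We let the transport change direction on $\Sigma$ itself. The mass constraint then holds identically, and the obvious transport is exactly optimal. This also gives the error term $O(\varepsilon)$. The Gamma-liminf conjecture of [LPR] is not addressed here.

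Several ingredients are borrowed, and are reproved below. Mass coordinates come from [PR], and the use of a fifth derivative in Lemma 3 comes from [LPR, Proposition 3.10]. The Lipschitz bound on ray directions is classical [CFM], and the Taylor estimate (4) is of the kind used in [K]. Bounding volume by a possibly non-injective ray map is the device of Heintze and Karcher [HK].

### Standard tools

Besides basic measure theory, we use two textbook facts.

* **Kantorovich duality** [V, Theorems 4.1 and 5.10]. For densities of equal mass with finite first moments, an optimal plan $\gamma$ and a Kantorovich potential $\phi$ exist. Any such pair satisfies $\phi(x)-\phi(y)=|x-y|$ for $\gamma$-a.e. $(x,y)$.
* **Rademacher's theorem and the area inequality** [AFP, Chapter 2]. A Lipschitz map $\Psi$ on a closed subset of a $C^1$ submanifold is differentiable, relative to that subset, almost everywhere. If the manifold is three-dimensional and the target is $\mathbb R^3$, then $|\Psi(B)|\le\int_BJ\Psi$ for compact $B$. Here $J\Psi$ is the absolute Jacobian and $|\cdot|$ is Lebesgue measure.

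## 2. A one-variable inequality

Fix $\lambda_1,\lambda_2\in\mathbb R$ and put
$$
H=\lambda_1+\lambda_2,\quad K=\lambda_1\lambda_2,\quad Q=\tfrac14H^2-\tfrac16K,\quad j(t)=(1+\lambda_1t)(1+\lambda_2t).
$$
Let $I\ni0$ be the open interval on which both factors of $j$ are positive. Let $\tau$ be the inverse of the increasing function $t\mapsto\int_0^tj$ on $I$.

Set $\Delta=(\lambda_1-\lambda_2)^2$, so that $j'^2=\Delta+4Kj$. The positive function $w=\tau'=1/j(\tau)$ satisfies
$$
w'=-j'(\tau)\,w^3,\qquad w''=3\Delta w^5+10Kw^4=:F(w).
$$
Since $w(0)=1$ and $3\Delta+10K=3H^2-2K=12Q$, we get
$$
\tau(s)=s-\tfrac12Hs^2+2Qs^3+O(s^4). \tag{2}
$$

**Lemma 3.** *If $0\le g\le j\,\mathbf 1_I$ a.e. and $\int_0^\infty g=\int_{-\infty}^0g=m<\infty$, then*
$$
\int_{\mathbb R}|t|\,g(t)\,dt\ge m^2+Qm^4 .
$$

*Proof.* The hypothesis implies that $\tau$ is defined on $(-m,m)$. On each half-line, the integral is smallest when the mass $m$ is packed against the origin with the maximal density $j$. Substituting $t=\tau(s)$ therefore gives
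$$
\int|t|\,g\,dt\ge\int_0^m\big(\tau(s)-\tau(-s)\big)\,ds .
$$

We have $\Delta w\ge0$ and $\Delta w+4K=w\,j'(\tau)^2\ge0$, so $\Delta w+aK\ge0$ for all $a\in[0,4]$. The numbers $F(w)$, $F'(w)$, $F''(w)$ are positive multiples of this expression with $a=\frac{10}3,\frac83,2$, respectively. Hence
$$
\tau^{(5)}=F''(w)\,w'^2+F'(w)F(w)\ge0 .
$$
Taylor's formula and (2) now give $\tau(s)-\tau(-s)\ge2s+4Qs^3$ for $0<s<m$. Integrate over $s$. ∎

## 3. Rays of a 1-Lipschitz function

In this section $\phi:\mathbb R^3\to\mathbb R$ is any 1-Lipschitz function, and $S$ is any compact $C^1$ surface with unit normal $\nu$.

Suppose that $|e|=1$, $t\in\mathbb R$ and $\phi(p+te)=\phi(p)+t$. Squaring the inequality $|\phi(x)-\phi(p)-t|\le|x-p-te|$ gives, for every $x$,
$$
-2t\big(\phi(x)-\phi(p)-e\cdot(x-p)\big)\le|x-p|^2-(\phi(x)-\phi(p))^2. \tag{3}
$$

For $\delta>0$, let $\mathcal T_\delta$ be the closed set of points $p$ such that $\phi(p\pm\delta e)=\phi(p)\pm\delta$ for some unit vector $e$. Then $\phi$ has slope one on the whole segment $[p-\delta e,p+\delta e]$. Taking $t=\pm\delta$ in (3) shows that $\theta(p)=\nabla\phi(p)$ exists and equals $e$. It also shows that the remainder $R_p(x)=\phi(x)-\phi(p)-\theta(p)\cdot(x-p)$ satisfies
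$$
|R_p(x)|\le\frac{|x-p|^2}{2\delta}\qquad(p\in\mathcal T_\delta,\ x\in\mathbb R^3). \tag{4}
$$
For $p,q\in\mathcal T_\delta$ we have the identity
$$
R_p(x)-R_p(q)=(\theta(q)-\theta(p))\cdot(x-q)+R_q(x). \tag{5}
$$
Choose $x-q$ of length $|p-q|$ in the direction of $\theta(q)-\theta(p)$. Then (4) and (5) show that $\theta$ is $(3/\delta)$-Lipschitz on $\mathcal T_\delta$.

Put $E_\delta=S\cap\mathcal T_\delta$ and $E=\bigcup_{k\ge1}E_{1/k}$, and define
$$
\Psi:E\times\mathbb R\to\mathbb R^3,\qquad\Psi(p,t)=p+t\theta(p).
$$
This map is Lipschitz on bounded subsets of each $E_\delta\times\mathbb R$.

**Lemma 4.** *For $\sigma$-a.e. $p\in E$ the following hold.*

(a) *If $\theta(p)\cdot\nu(p)=0$, then $J\Psi(p,t)=0$ for all $t$.*

(b) *Otherwise, $A=D\theta(p)$ is symmetric and $J\Psi(p,t)=|\theta\cdot\nu|\,|\det(\mathrm{Id}+tA)|$. Moreover, $\mathrm{Id}+tA$ is positive semidefinite whenever $\phi(p+t\theta(p))=\phi(p)+t$.*

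*Proof.* Almost every $p\in E$ is a density point of some $E_\delta$ at which $\theta|_{E_\delta}$ has a differential $L:T_pS\to\mathbb R^3$. Fix such a point and write $e=\theta(p)$. For each $z\in T_pS$ we can choose points $q_r(z)\in E_\delta$, with $q_r(0)=p$, such that
$$
q_r(z)=p+rz+o(r),\qquad\theta(q_r(z))=e+rLz+o(r)\qquad(r\downarrow0).
$$
Since $|\theta|=1$, we have $Lz\perp e$. The differential of $\Psi$ at $(p,t)$ is
$$
(z,s)\mapsto z+tLz+se. \tag{6}
$$

(a) Here $e\in T_pS$. For small $r$, the point $p+re$ lies in $\mathcal T_{\delta/2}$, has ray direction $e$, and is within $o(r)$ of $q_r(e)$. Since $\theta$ is Lipschitz on $\mathcal T_{\delta/2}$, it follows that $Le=0$. So $(e,-1)$ is in the kernel of (6).

(b) By definition $A(z+se)=Lz$. Thus (6) equals $(\mathrm{Id}+tA)(z+se)$, which gives the Jacobian.

Put $\rho_r(z)=r^{-2}R_p(q_r(z))$. By (4) and (5), for $z,z'\in T_pS$,
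$$
\limsup_{r\downarrow0}\big|\rho_r(z')-\rho_r(z)-Lz\cdot(z'-z)\big|\le\frac{|z'-z|^2}{2\delta}.
$$
Cut $[z,z']$ into $N$ equal pieces, apply this to each piece, and add. The errors total $|z'-z|^2/(2\delta N)$, and the terms containing $L$ form a Riemann sum. Letting $N\to\infty$ gives
$$
\lim_{r\downarrow0}\big(\rho_r(z')-\rho_r(z)\big)=\tfrac12L(z+z')\cdot(z'-z). \tag{7}
$$
The case $z=0$ shows that $\rho_r(z')\to\frac12Lz'\cdot z'$ for every $z'$. Inserting this into (7) gives $Lz\cdot z'=Lz'\cdot z$. Since $Ae=0$ and the range of $A$ is orthogonal to $e$, the matrix $A$ is symmetric.

Finally, suppose that $\phi(p+te)=\phi(p)+t$. Put $x=q_r(z)$ in (3), divide by $r^2$, and let $r\downarrow0$:
$$
-t\,Az\cdot z\le|z|^2-(e\cdot z)^2\qquad(z\in T_pS).
$$
Neither side changes when a multiple of $e$ is added to $z$. So the inequality holds for all $z\in\mathbb R^3$, and $\mathrm{Id}+tA\ge0$. ∎

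## 4. Proof of Theorem 1

The derivative of the two-valued $BV$ function $u$ is concentrated on $J_u=S$. Hence $u=\varepsilon^{-1}\mathbf 1_U$ a.e., where $U$ is a bounded open set with $C^1$ boundary $S$. Let $\gamma$ be any optimal plan.

**Step 1: cut the plan at $S$.** For $\gamma$-a.e. $(x,y)$ we have $x\in U$, $y\notin\overline U$ and $\phi(x)-\phi(y)=|x-y|$. Let $p=p(x,y)$ be the first point of $S$ on the segment from $x$ to $y$. This is a Borel function, because the first hitting time of a closed set is lower semicontinuous.

The point $p$ is interior to the segment, and $\phi$ has slope one along the segment. Hence $p\in E$ and $\theta(p)=(x-y)/|x-y|$. Also $\theta(p)\cdot\nu(p)\ge0$, because $(p,x]\subset U$.

Let $\alpha_+$ and $\alpha_-$ be the images of $\gamma$ under the maps
$$
(x,y)\mapsto(p,\,|x-p|)\qquad\text{and}\qquad(x,y)\mapsto(p,\,-|y-p|).
$$
They are carried by $\{t>0\}$ and $\{t<0\}$, respectively. They have the same projection to $S$, of total mass $M_T$. Their sum $\alpha$ is concentrated on
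$$
Z=\{(p,t)\in E\times\mathbb R:\ \theta(p)\cdot\nu(p)\ge0,\ \ \phi(p+t\theta(p))=\phi(p)+t\}.
$$
We have $|x-y|=|x-p|+|y-p|$, and $\Psi$ sends the two image points back to $x$ and $y$. Therefore
$$
\int|t|\,d\alpha=d_1(u,v),\qquad\Psi_\#\alpha=(u+v)\,dx\le\varepsilon^{-1}dx. \tag{8}
$$

**Step 2: bound the density.** For compact $B\subset E_\delta\times\mathbb R$, (8) and the area inequality give
$$
\varepsilon\,\alpha(B)\le\varepsilon\,\alpha\big(\Psi^{-1}(\Psi(B))\big)\le|\Psi(B)|\le\int_BJ\Psi\,d\sigma\,dt .
$$
By inner regularity and the Radon–Nikodym theorem, $\alpha=f\,d\sigma\,dt$ on $S\times\mathbb R$, with
$$
0\le\varepsilon f\le\mathbf 1_Z\,J\Psi. \tag{9}
$$
Since $\alpha_+$ and $\alpha_-$ have the same projection, for a.e. $p\in S$ we have
$$
M(p):=\int_0^\infty f(p,t)\,dt=\int_{-\infty}^0f(p,t)\,dt ,
$$
and $\int_SM\,d\sigma=M_T$. By (9) and Lemma 4(a), almost every point of $\{M>0\}$ lies in $E$ and satisfies $c:=\theta\cdot\nu>0$. After setting $M=0$ on a null set, this holds at every such point, and $M$ is finite.

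**Step 3: apply the one-variable inequality.** For a.e. $p$ with $M(p)>0$, the symmetric matrix $D\theta(p)$ has eigenvalues $\lambda_1,\lambda_2,0$. In the notation of Section 2, $Q(D\theta(p))=Q$. By (9) and Lemma 4(b),
$$
\varepsilon f(p,\cdot)\le c\,j\,\mathbf 1_I\quad\text{a.e.}
$$
Lemma 3, with $g=\varepsilon f(p,\cdot)/c$ and $m=\varepsilon M/c$, yields
$$
\frac1\varepsilon\int|t|\,f(p,t)\,dt\ge\frac{M^2}c+\varepsilon^2\frac{M^4}{c^3}\,Q(D\theta).
$$
Integrate over $S$, use (8), and add $\sigma(S)-2M_T=\int_S(1-2M)\,d\sigma$. The result is
$$
\varepsilon^2\mathcal G_\varepsilon(u,v)\ge\int_S\Big[1-2M+\frac{M^2}c+\varepsilon^2\frac{M^4}{c^3}\,Q(D\theta)\Big]d\sigma .
$$
Since $1-2M+M^2/c=(M-1)^2+(1/c-1)M^2$, this is (1). ∎

The next two remarks are not used in the proofs. They confirm that the objects in (1) are those of [LPR].

**Remark 1.** For $\gamma$-a.e. $(x,y)$, the function $\phi$ is differentiable at $x$. Then $p(x,y)$ is the first point of $S$ reached from $x$ in the direction $-\nabla\phi(x)$. So $M\,d\sigma$ is the image of $u\,dx$ under this projection along rays. Thus $M$ does not depend on $\gamma$, and its restrictions to the components of $S$ are the mass functions $M_j$ of [LPR].

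**Remark 2.** Let $p$ and $\delta$ be as in the proof of Lemma 4(b), and extend $\theta|_{E_\delta}$ to a Lipschitz map $\tilde\theta$ on $S$. Near $(p,0)$, the map $(q,t)\mapsto q+t\tilde\theta(q)$ differs from the local diffeomorphism $(q,t)\mapsto q+t\theta(p)$ by a map with arbitrarily small Lipschitz constant. It is therefore bi-Lipschitz onto a neighbourhood of $p$. So the image points $x=q+t\theta(q)$ with $q\in E_\delta$ have density one at $p$. They satisfy $\theta(x)=\theta(q)=\theta(p)+A(x-p)+o(|x-p|)$. Hence $A$ is also the approximate differential of $\theta$ at $p$ in $\mathbb R^3$.

## 5. Proof of Theorem 2

Let $n$ be a smooth unit normal field on $\Sigma$. For $p\in\Sigma$, take $j_p$, $\tau_p$ and $Q(p)$ from Section 2, with $\lambda_1,\lambda_2$ the eigenvalues of $Dn(p)$. These objects depend only on $H(p)$ and $K(p)$, and hence smoothly on $p$.

The normal map $(p,t)\mapsto p+tn(p)$ has Jacobian $j_p(t)$. Therefore, for small $|s|$,
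$$
X(p,s)=p+\tau_p(s)\,n(p)
$$
defines coordinates near $\Sigma$ in which the volume element is $d\sigma\,ds$ and the distance to $\Sigma$ is $|\tau_p(s)|$. For small $\varepsilon$ put
$$
m_\pm(p)=\pm\varepsilon+\varepsilon^2H(p),\qquad U=X(\{m_-<s<m_+\}),\qquad V=X(\{2m_-<s<2m_+\})\setminus U,
$$
and let $u_\varepsilon=\varepsilon^{-1}\mathbf 1_U$ and $v_\varepsilon=\varepsilon^{-1}\mathbf 1_V$. Since $m_+-m_-=2\varepsilon$, we have $(u_\varepsilon,v_\varepsilon)\in\mathcal K_\varepsilon$ and $u_\varepsilon\,dx\overset{*}{\rightharpoonup}2\sigma|_\Sigma$.

**The transport term.** Send $X(p,s)\in U$ to $X(p,s+m_+)$ if $s>0$, and to $X(p,s+m_-)$ if $s<0$. This map pushes $u_\varepsilon$ to $v_\varepsilon$. It moves each point by exactly the increase of the 1-Lipschitz function $\operatorname{dist}(\cdot,\Sigma)$, so it is optimal. Hence
$$
d_1(u_\varepsilon,v_\varepsilon)=\frac1\varepsilon\int_\Sigma\big(C_p(m_+)+C_p(m_-)\big)\,d\sigma,
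$$
where, by (2),
$$
C_p(m):=\int_0^m\big(\tau_p(s+m)-\tau_p(s)\big)\,ds=m^2-Hm^3+7Qm^4+O(|m|^5).
$$
Up to $O(\varepsilon^6)$, the sums $m_+^k+m_-^k$ for $k=2,3,4$ are $2\varepsilon^2+2\varepsilon^4H^2$, $\ 6\varepsilon^4H$ and $2\varepsilon^4$. Thus
$$
\frac1\varepsilon d_1(u_\varepsilon,v_\varepsilon)=\int_\Sigma\big[2+\varepsilon^2(14Q-4H^2)\big]d\sigma+O(\varepsilon^3). \tag{10}
$$

**The area term.** The boundary of $U$ consists of the normal graphs over $\Sigma$ of the two functions
$$
t_\pm=\tau_p(m_\pm)=\pm\varepsilon+\tfrac12\varepsilon^2H+O(\varepsilon^3),
$$
and this expansion holds in $C^1(\Sigma)$. Their area elements are $j_p(t_\pm)+O(|\nabla t_\pm|^2)=1+Ht_\pm+Kt_\pm^2+O(\varepsilon^4)$. Thus
$$
\sigma(J_{u_\varepsilon})=\int_\Sigma\big[2+\varepsilon^2(H^2+2K)\big]d\sigma+O(\varepsilon^3). \tag{11}
$$

Add (10) and (11), and use $4\sigma(\Sigma)=2M_T$ and $3H^2-2K=12Q$. This gives
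$$
\mathcal G_\varepsilon(u_\varepsilon,v_\varepsilon)=\int_\Sigma(14Q-3H^2+2K)\,d\sigma+O(\varepsilon)=2\int_\Sigma Q\,d\sigma+O(\varepsilon).\qquad∎
$$
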